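\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Evolution of dispersal in time-periodic environments]{Evolution of dispersal in time-periodic environments: arbitrary selection dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
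We study any number of populations which compete for a common resource in a bounded habitat and differ only in their isotropic or anisotropic diffusion coefficients. We show that a positive time-periodic growth rate can make them follow any prescribed replicator equation, with any prescribed accuracy. More precisely, we construct one environment in which every finite community converges to an invariant simplex, on which the period map is $C^k$-close to the time-one map of that equation. It follows that every smooth function vanishing on the diagonal is a limit of rescaled invasion fitnesses, and that a strategy which excludes all competitors can be placed near any point of the strategy space. Moreover, for any given distinct diffusion coefficients, two species can be bistable and have arbitrarily many stable coexistence states, any subset of a community can be made the set of survivors, and three species can coexist on a strange attractor.
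\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Consider populations which share a bounded habitat, use the same resources, and differ only in the way they diffuse. Which of them survive? If the environment varies in space but not in time, the answer for two populations is very rigid. Hastings \cite{Hastings} showed that a rare mutant invades exactly when it diffuses more slowly than the resident. Dockery \textit{et al.} \cite{DHMP} proved that the slower of two diffusers always excludes the faster one; see \cite{CL} for larger communities. Bouin, Legendre, Lou and Slover \cite{BLLS} fixed the total diffusion rate and let the populations choose how to split it between two directions. In strictly convex planar habitats, they proved that only the two extreme splittings can be evolutionarily stable. They also showed that two competitors are never bistable and, following He and Ni \cite{HeNi}, that a coexistence state is unique and globally stable when it exists. They ended by asking how a temporal variation of the environment affects selection.

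For isotropic diffusion, this question goes back to Hutson, Mischaikow and Pol\'a\v{c}ik \cite{HMP}. They found time-periodic environments in which the slower of two diffusers wins, others in which the faster one wins, and others in which the two coexist. Bai, He and Ni \cite{BHN} described the two-species dynamics when both rates are small or one is large. Lam and Lou \cite{LL} proved that, in a generic environment, the slowest of any number of species wins if all the rates are large. Bistability and multiple coexistence states have been found for species which also differ in their growth rates or competition coefficients \cite{LW,LMP}. Evolutionarily stable strategies are known when the movement may be adapted to space and time \cite{CCL}. These results leave a basic problem unsolved. Which outcomes can a periodic environment impose on species that differ in diffusion alone, and does any general rule replace the evolution of slow dispersal?

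We answer this question up to an arbitrarily small $C^k$ error: every outcome is possible. Choose any smooth rule which assigns a fitness to each dispersal strategy, depending on the composition of the community. Then there is a positive periodic growth rate under which all solutions, for all finite communities, eventually follow this rule from one period to the next. This holds in every smooth bounded habitat, in every dimension, and on every compact range of diffusion coefficients. In particular, mixed strategies can be evolutionarily stable in the periodic version of the model of \cite{BLLS}, and three species which differ only in their diffusion rates can coexist chaotically on an interval.

The result is in the spirit of Smale's theorem \cite{Smale} on competitive systems and of the realization theorems of Pol\'a\v{c}ik \cite{Polacik} for parabolic equations. In those works the nonlinearity is at one's disposal. Here the kinetics are fixed and neutral, and we only choose one scalar coefficient, which is the same for all species.

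The mechanism can be explained as follows. A weak oscillation of the resources in space and time gives a rare population a small gain, which depends on its diffusion coefficients. A flat spectrum of temporal frequencies gives the same gain to all. By adding or removing frequencies, one can therefore favor any strategies one likes. After such a phase, the total density is a weighted sum of the initial frequencies of the species, with weights of our choice. This density sets the strength of crowding during the next oscillation, and so makes the next gain depend on the composition of the community. Successions of such episodes produce all smooth dependences. This last step uses the saturation technique of Jurdjevic and Kupka \cite{JK}; see \cite{AC,BP} for controllability on groups of diffeomorphisms and \cite{RK} for controlled replicator equations.

\subsection{Organization of the paper}
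The models and the results are stated in Section \ref{sec:model}. In Section \ref{sec:coord}, we rewrite the system in terms of frequencies and spatial profiles. Section \ref{sec:linear} deals with populations at low density, and Section \ref{sec:control} with the fitness functions that can be obtained from successive episodes of growth. In Section \ref{sec:full}, we build the periodic environment and prove the results. Their limits are discussed in Section \ref{sec:disc}. The Appendix contains the proofs of some estimates.

\section{The models and analytical results}\label{sec:model}

\subsection{The $N$-species competition model}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set with smooth boundary and outward normal $\nu$. Fix $0<\underline D<\overline D$. A \emph{strategy} is a point $\theta=(\theta^1,\dots,\theta^n)$ of $\Theta:=[\underline D,\overline D]^n$, and $L_\theta$ is the operator
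\[
L_\theta u=\sum_{\alpha=1}^n\theta^\alpha\partial_\alpha^2u\ \text{ in }\Omega,
\qquad\text{with}\quad\sum_{\alpha=1}^n\theta^\alpha\nu_\alpha\partial_\alpha u=0\ \text{ on }\partial\Omega .
\]
For $\bt=(\theta_1,\dots,\theta_N)$ in $\Theta^N$, we consider
\begin{equation}\label{eq:main}
\partial_tu_i=L_{\theta_i}u_i+\Big(a(t,x)-\sum_{j=1}^Nu_j\Big)u_i,\qquad i=1,\dots,N,
\end{equation}
with continuous non-negative initial data, not all zero. The strategies of \cite{DHMP,HMP} form the diagonal of $\Theta$. Those of \cite{BLLS} form the segment $\theta^1+\theta^2=\underline D+\overline D$, with $n=2$.

An \emph{environment} is a smooth positive function $a$ on $\R\times\overline\Omega$ which is $T$-periodic in $t$ for some $T>0$. We write $P:u(0)\mapsto u(T)$ for the period map and $\av\cdot$ for the mean over $\Omega$. The \emph{frequencies} $p_i=\av{u_i}/\sum_j\av{u_j}$ form a point $p$ of the simplex $\Delta_N$. We associate with $(p,\bt)$ the measure $\mu=\sum_ip_i\delta_{\theta_i}$, and we set $\mu(G)=\sum_ip_iG(\theta_i)$.

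\subsection{The replicator model}
Let $F,G_1,\dots,G_J$ be arbitrary smooth real functions, and set
\begin{equation}\label{eq:f}
f(\tau,\theta,\mu)=F\big(\tau,\theta,\mu(G_1),\dots,\mu(G_J)\big),\qquad \tau\in[0,1],\ \theta\in\Theta .
\end{equation}
The corresponding replicator equation is
\begin{equation}\label{eq:rep}
\frac{dp_i}{d\tau}=p_i\Big(f(\tau,\theta_i,\mu)-\sum_jp_jf(\tau,\theta_j,\mu)\Big).
\end{equation}
If the $\theta_i$ are fixed and distinct, we can choose the $G_j$ so that $\mu(G_j)=p_j$. Thus \eqref{eq:rep} covers every smooth time-dependent vector field on $\Delta_N$ which is tangent to all the faces.

Let $V(\theta,\mu)$ be a function of a strategy and of a finitely supported probability measure on $\Theta$. It defines functions $V_i(p,\bt)=V(\theta_i,\mu)$ on $M_N:=\Delta_N\times\Theta^N$, and a \emph{selection map}
\[
(S_Vp)_i=\frac{p_ie^{V_i}}{\sum_jp_je^{V_j}},
\]
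which we also regard as acting on $\mu$. The time-one map of \eqref{eq:rep} is $S_W$, where
\begin{equation}\label{eq:W}
W(\theta,\mu)=\int_0^1f(\tau,\theta,\mu_\tau)\,d\tau
\end{equation}
and $\mu_\tau$ is the solution starting from $\mu$. We measure increments in $M_N$ with the norm $\sum_i|\dot p_i|+\max_i|\dot\theta_i|$, and we put
\[
\|V\|_k=\sup_{N}\ \max_{i,j}\ \|V_i-V_j\|_{C^k(M_N)} .
\]
Here and below, a $C^k$ norm is the largest of the supremum norms of the differentials of order at most $k$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $W$ be given by \eqref{eq:f}--\eqref{eq:W}, let $k\ge1$ and $\eps>0$, and let $\Omega_0$ be an open ball with closure in $\Omega$. For every sufficiently large $T$, there exist a $T$-periodic environment $a$, independent of $x$ outside $\Omega_0$, and a function $W_a(\theta,\mu)$, with
\[
\|a\|_{C^k}<\eps,\qquad\|W_a-W\|_k<\eps,
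\]
such that the following statements hold for every $N$ and every $\bt$ in $\Theta^N$.
\begin{enumerate}[\rm(i)]
\item The map $S_{W_a}$ is a $C^k$ diffeomorphism of $\Delta_N$. There is a $C^k$ map $U:\Delta_N\to C(\overline\Omega)^N$ such that $U(p)$ is non-negative, has frequencies $p$, and
\[
P\circ U=U\circ S_{W_a}.
\]
\item For every solution of \eqref{eq:main}, there is $p$ in $\Delta_N$, with $p_i>0$ if and only if $u_i(0)\not\equiv0$, such that
\[
\|u(mT)-U(S_{W_a}^mp)\|_\infty=O(2^{-m})\quad\text{as }m\to\infty .
\]
\item If a compact invariant set $A$ in the interior of $\Delta_N$ is asymptotically stable for $S_{W_a}$, then $U(A)$ is asymptotically stable for $P$.
\end{enumerate}
\end{theorem}

Note that the environment depends neither on the number of species nor on their strategies.

\subsection{Consequences for the evolution of dispersal}
In an environment $a$, a single species with strategy $\theta$ has a unique positive $T$-periodic state $N_\theta$; see \cite{Hess}. As in \cite{BLLS}, the \emph{invasion fitness} $\Lambda_a(\theta,\theta')$ is a principal eigenvalue, here that of
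\[
\partial_t\varphi-L_{\theta'}\varphi-(a-N_\theta)\varphi=\Lambda\varphi,\qquad\varphi(t+T)=\varphi(t).
\]
The resident $\theta$ is linearly stable against $\theta'$ if $\Lambda_a(\theta,\theta')>0$, and unstable if $\Lambda_a(\theta,\theta')<0$. One always has $\Lambda_a(\theta,\theta)=0$. Up to approximation, this is the only constraint.

\begin{theorem}\label{thm:fitness}
Let $\Lambda$ in $C^\infty(\Theta\times\Theta)$ vanish on the diagonal, and let $k\ge1$ and $\eps>0$. For every sufficiently large $T$, there is a $T$-periodic environment $a$ such that $\|T\Lambda_a-\Lambda\|_{C^k}<\eps$. If $\Omega$ is an interval, this holds for every $T>0$.
\end{theorem}

Hence every pairwise invasibility plot which persists under small $C^k$ perturbations occurs, including plots with any number of interior evolutionarily stable strategies and branching points. Theorem \ref{thm:main} also gives global statements.

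\begin{corollary}\label{cor:winner}
The following conclusions hold.
\begin{enumerate}[\rm(i)]
\item Let $\Theta'\subset\Theta$ be compact and convex, $\theta^\circ\in\Theta'$ and $\eps>0$. There exist an environment and $\theta^*$ in $\Theta'$, with $|\theta^*-\theta^\circ|<\eps$, with the following property. In every finite community with strategies in $\Theta'$ in which $\theta^*$ is present, all species with other strategies go extinct.
\item There is an environment in which, in every finite community of isotropic diffusers with distinct rates in $[\underline D,\overline D]$, the fastest species present excludes all the others.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:dynamics}
Let $\theta_1,\dots,\theta_N$ be any distinct strategies.
\begin{enumerate}[\rm(i)]
\item For every non-empty $I\subset\{1,\dots,N\}$, there is an environment with a $T$-periodic solution in which exactly the species of $I$ are present, and which attracts every solution such that $u_i(0)\not\equiv0$ for all $i$ in $I$.
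\item If $N=2$, then for every $m\ge0$ there is an environment in which both semi-trivial states are linearly stable and there are exactly $2m+1$ positive $T$-periodic solutions, $m$ of which are asymptotically stable.
\item If $N\ge3$, there is an environment in which $P$ has an asymptotically stable compact invariant set of positive states, on which it is topologically conjugate to the dynamics on a Plykin attractor. In particular, $P$ has positive topological entropy on this set.
\end{enumerate}
\end{corollary}

\section{Frequencies and spatial profiles}\label{sec:coord}

All constants, and the sizes of all neighborhoods, are independent of $N$ and $\bt$ unless stated otherwise.

Fix $q>\max\{n,2\}$. Let $X=W^{1,q}(\Omega)$, with norm $\|\cdot\|$; it is an algebra and it embeds in $C(\overline\Omega)$. The semigroup $e^{tL_\theta}$ preserves constants and means. It extends holomorphically to $\theta$ in a bounded neighborhood $\Theta_\C$ of $\Theta$ in $\C^n$, and there are $\beta>0$ and $C_0\ge1$ such that
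\begin{equation}\label{eq:sg}
\|e^{tL_\theta}w\|\le C_0e^{-2\beta t}\|w\|\qquad\text{if }\av w=0,\ \theta\in\Theta_\C ;
\end{equation}
see the Appendix. We take $\Theta_\C$ so small that $|\arg\theta^\alpha|\le\pi/4$ on it.

Write $u_i=\sigma p_i(1+w_i)$, where $\sigma=\sum_j\av{u_j}$ and $\av{w_i}=0$, and set
\[
h=a-\av a-\sigma\sum_jp_jw_j,\qquad\lambda_i=\av{hw_i},\qquad\bar\lambda=\sum_jp_j\lambda_j .
\]
System \eqref{eq:main} becomes
\begin{equation}\label{eq:coord}
\left\{
\begin{aligned}
&p_i'=p_i(\lambda_i-\bar\lambda),\\
&\sigma'=\sigma(\av a-\sigma+\bar\lambda),\\
&\partial_tw_i=L_{\theta_i}w_i+(1+w_i)(h-\lambda_i).
\end{aligned}
\right.
\end{equation}
We put $\|w\|=\max_i\|w_i\|$ and $E_i(t)=\int_0^t\lambda_i$, so that $p_i(t)$ is proportional to $p_i(0)e^{E_i(t)}$.

System \eqref{eq:coord} still makes sense when $p_i=0$. In all cases $1+w_i=v_i/\av{v_i}$, where $v_i$ solves $\partial_tv_i=L_{\theta_i}v_i+(a-\sum_ju_j)v_i$, and
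\begin{equation}\label{eq:growth}
\frac{d}{dt}\log\av{v_i}=\av a-\sigma+\lambda_i .
\end{equation}
If a species is absent from a given solution of \eqref{eq:main}, we take $w_i(0)=0$.

We shall use two simple properties of \eqref{eq:coord} repeatedly.

\smallskip
\noindent\emph{Consistency.} Species with the same strategy and profile can be merged, and a species with $p_i=0$ does not affect the others. Hence, if $\sigma(0)$ depends only on the initial measure $\mu$, and $w_i(0)$ only on $(\theta_i,\mu)$, then $\sigma(t)$ depends only on $\mu$, and $w_i(t)$ and $E_i(t)$ only on $(\theta_i,\mu)$.

\smallskip
\noindent\emph{Holomorphy.} The nonlinear terms are polynomials. For the norms $\sum_i|p_i|$, $|\sigma|$ and $\|w\|$, they are bounded on bounded sets, independently of $N$. Suppose that a family of solutions is bounded on a fixed time interval. By \eqref{eq:sg}, Picard iteration and Gronwall's lemma, the solution is then a bounded holomorphic function of the initial data and of $\bt$, in a complex neighborhood of fixed size of this family. By Cauchy's inequalities, uniform estimates on such neighborhoods give estimates of all derivatives at real points.

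\smallskip
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:absorb}
There are $C_1\ge1$ and $\eps_1>0$ such that, if $a$ is smooth and $0<\underline a\le a\le\eps\le\eps_1$ for constants $\underline a$ and $\eps$, then every solution of \eqref{eq:main} satisfies, for large $t$,
\[
\underline a/3\le\sigma\le C_1\eps,\qquad\|w\|\le C_1\eps .
\]
If $w(0)=0$ and $\sigma(0)\le\eps$, then the upper bounds hold for all $t\ge0$, and $\sigma(t)\ge\sigma(0)e^{-C_1\eps t}$.
\end{lemma}

\begin{lemma}\label{lem:rest}
The following holds for all small $\rho>0$. Let $a\equiv\eta$ be a constant in $(0,\rho]$. Consider complex data for \eqref{eq:coord} such that
\[
\theta_i\in\Theta_\C,\quad\sum_ip_i=1,\quad\sum_i|p_i|<2,\quad\re\frac1\sigma>\frac1{2\rho},\quad\|w\|<2\rho,
\]
and put $\sigma_*=\max\{2\eta,\ 1/\re(1/\sigma(0))\}$. Then the solution is global, it is holomorphic in the data, and
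\[
\|w(t)\|\le C_0e^{-\beta t}\|w(0)\|,\qquad|\lambda_i(t)|\le C\sigma_*e^{-2\beta t}\|w(0)\|^2 .
\]
Moreover $\sigma(t)\to\eta$, uniformly for bounded $1/\sigma(0)$.
\end{lemma}

We fix such a $\rho$, small enough that $\|w_i\|\le\rho$ implies $\|w_i\|_\infty\le1/2$. We also fix $k$, $\Omega_0$ and $\eps$ as in Theorem \ref{thm:main}, and we may assume that $\eps\le\min\{\eps_1,\rho/C_1\}$.

\section{The fitness at low density}\label{sec:linear}

\subsection{Pulses}
A \emph{pulse} is a smooth function $g\ge0$ on $\R\times\overline\Omega$ which vanishes for $t$ outside a bounded interval $(0,t_g)$, is independent of $x$ outside $\Omega_0$, and satisfies $\|g\|_{C^k}<\eps/2$. Given a pulse, let $v_\theta$ and $v_\theta^*$ solve
\[
\begin{aligned}
\partial_tv_\theta&=L_\theta v_\theta+gv_\theta,&&v_\theta=1\ \text{ for }t\le0,\\
-\partial_tv^*_\theta&=L_\theta v^*_\theta+gv^*_\theta,&&v^*_\theta=1\ \text{ for }t\ge t_g .
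\end{aligned}
\]
The number $\gamma_g(\theta):=\av{v_\theta v_\theta^*}$ does not depend on $t$. It is positive for $\theta$ in $\Theta$, and it is the factor by which the pulse multiplies a rare population. We define
\[
r_\theta=\frac{v_\theta v_\theta^*}{\gamma_g(\theta)}-1,\qquad
B_g(\theta,\theta')=\int_\R\av{r_\theta v_{\theta'}}\,dt .
\]
As $\av{r_\theta}=0$, the integrand vanishes for $t\le0$. By \eqref{eq:sg}, it is $O(e^{-2\beta t})$ as $t\to\infty$. Thus $\gamma_g$ and $B_g$ are holomorphic near $\Theta$ and $\Theta^2$. We shall see that $B_g(\theta,\theta')$ measures the loss that crowding by $\theta'$ causes to $\theta$. If $g$ does not depend on $x$, then $\gamma_g=\exp\int g\,dt$ and $B_g=0$.

\begin{lemma}\label{lem:concat}
Let $g_1$ and $g_2$ be pulses. For large $\ell$, the function $g=g_1+g_2(\cdot-\ell)$ is a pulse. As $\ell\to\infty$, one has, with all derivatives,
\[
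\gamma_g\to\gamma_{g_1}\gamma_{g_2},\qquad
B_g(\theta,\theta')\to B_{g_1}(\theta,\theta')+B_{g_2}(\theta,\theta')\,\gamma_{g_1}(\theta').
\]
\end{lemma}

\begin{proof}
We work on a small complex neighborhood of $\Theta$, and use the indices $1$ and $2$ for the objects associated with $g_1$ and $g_2(\cdot-\ell)$. At time $\ell/2$, \eqref{eq:sg} gives $v_1=\gamma_1+O(e^{-\beta\ell})$ and $v_2^*=\gamma_2+O(e^{-\beta\ell})$. The evolution operators are bounded independently of $\ell$, so that
\[
\begin{aligned}
v&=v_1,&v^*&=\gamma_2v_1^*+O(e^{-\beta\ell})&&\text{for }t\le\ell/2,\\
v&=\gamma_1v_2+O(e^{-\beta\ell}),&v^*&=v_2^*&&\text{for }t\ge\ell/2 .
\end{aligned}
\]
Hence $\gamma_g=\gamma_1\gamma_2+O(e^{-\beta\ell})$. Up to $O(e^{-\beta\ell})$, the integrand of $B_g$ equals that of $B_1$ on $[0,\ell/2]$, and $\gamma_1(\theta')$ times that of $B_2$ on $[\ell/2,2\ell]$. For $t\ge2\ell$, it is $O(e^{-2\beta(t-\ell)})$. Integrating in $t$ completes the proof.
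\end{proof}

\subsection{Weak oscillations}
For $s>0$ and $\xi$ in $\R^n\setminus\{0\}$, set
\[
d_\xi(\theta)=\sum_\alpha\theta^\alpha\xi_\alpha^2,\qquad
\kappa_{s,\xi}(\theta)=\frac{d_\xi(\theta)}{s^2+d_\xi(\theta)^2}.
\]

\begin{lemma}\label{lem:weak}
Let $\kappa=\kappa_{s,\xi}$. There are pulses $g_m$, real numbers $c_m$ and positive numbers $\delta_m,\delta_m'\to0$ such that, with all derivatives,
\[
\frac{\log\gamma_{g_m}-c_m}{\delta_m}\to\kappa,\qquad
\frac{B_{g_m}(\theta,\theta')}{\delta_m'}\to\kappa(\theta)\kappa(\theta').
\]
\end{lemma}

\begin{proof}
We take three successive limits, each of which is uniform for $\theta,\theta'$ in $\Theta_\C$.

Let $\phi$ be a smooth real function with zero mean, constant outside $\Omega_0$. Let $b,c$ in $C_c^\infty(0,\infty)$ be real, with $c\ge|b|\,\|\phi\|_\infty$. For small $\delta>0$, the function $g=\delta(c(t)+b(t)\phi(x))$ is a pulse. Duhamel's formula gives
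\[
v_\theta=e^{\delta\int_0^tc}\big(1+\delta y_\theta+O(\delta^2)\big),\qquad
v^*_\theta=e^{\delta\int_t^\infty c}\big(1+\delta y^*_\theta+O(\delta^2)\big),
\]
where
\[
y_\theta(t)=\int_{-\infty}^tb(t')e^{(t-t')L_\theta}\phi\,dt',\qquad
y^*_\theta(t)=\int_t^\infty b(t')e^{(t'-t)L_\theta}\phi\,dt' .
\]
We have $\frac d{dt}\log\av{v_\theta}=\delta c+\delta b\av{\phi v_\theta}/\av{v_\theta}$. Also, $r_\theta=\delta(y_\theta+y_\theta^*)+O(\delta^2e^{-2\beta t})$ for $t\ge0$, and $\av{r_\theta}=0$. Therefore, as $\delta\to0$,
\[
\frac{\log\gamma_g-\delta\int c}{\delta^2}\to\int b\av{\phi y_\theta}\,dt,\qquad
\frac{B_g}{\delta^2}\to\int\av{(y_\theta+y_\theta^*)y_{\theta'}}\,dt .
\]

On functions with zero mean, let $R_\omega(\theta)=\frac12[(i\omega-L_\theta)^{-1}+(-i\omega-L_\theta)^{-1}]$. By \eqref{eq:sg}, this operator is bounded and Lipschitz in $\omega\in\R$. The Fourier transforms in time of $y_\theta$ and $y_\theta^*$ are $\hat b(\omega)(\pm i\omega-L_\theta)^{-1}\phi$. Since $|\hat b|^2$ is even, Plancherel's theorem shows that the two limits above are the integrals of
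\begin{equation}\label{eq:quad}
\av{\phi\,R_\omega(\theta)\phi}\qquad\text{and}\qquad2\av{R_\omega(\theta)\phi\;R_\omega(\theta')\phi}
\end{equation}
against $|\hat b(\omega)|^2d\omega/2\pi$. Take $b$ proportional to $b_0(t/\ell)\cos\omega_0t$, with $\int b^2=1$, where $0\not\equiv b_0\in C_c^\infty(0,1)$ and $\omega_0>0$. As $\ell\to\infty$, this probability measure concentrates at $\pm\omega_0$, and we obtain \eqref{eq:quad} at $\omega=\omega_0$.

Finally, choose $\chi$ in $C_c^\infty(\Omega_0)$ with $\av{\chi^2}=2$, and take
\[
\omega_0=K^2s,\qquad\phi=\chi\cos(K\xi\cdot x)-\av{\chi\cos(K\xi\cdot x)} .
\]
This function satisfies the boundary condition of every $L_\theta$. As $K\to\infty$, we have $\av{\phi^2}\to1$ and
\[
(\pm is-K^{-2}L_\theta)\phi=(d_\xi(\theta)\pm is)\phi+o(1)\quad\text{in }L^2(\Omega).
\]
The numerical range of $-L_\theta$ and the number $d_\xi(\theta)$ lie in the sector $|\arg z|\le\pi/4$. So the inverses of $\pm is-K^{-2}L_\theta$ on $L^2$ and of $d_\xi(\theta)\pm is$ are bounded by $\sqrt2/s$. It follows that $K^2R_{\omega_0}(\theta)\phi=\kappa(\theta)\phi+o(1)$ in $L^2$. The quantities \eqref{eq:quad} are thus $K^{-2}(\kappa(\theta)+o(1))$ and $2K^{-4}(\kappa(\theta)\kappa(\theta')+o(1))$. A diagonal sequence gives the result, with $\delta_m=\delta^2K^{-2}$ and $\delta_m'=2\delta^2K^{-4}$.
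\end{proof}

\begin{lemma}\label{lem:dense}
The linear span of the functions $\kappa_{s,\xi}$ is dense in $C^\infty(\Theta)$. So is the set of all functions $\log\gamma_g+c$, where $g$ is a pulse and $c\in\R$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closed convex cone generated by the $\kappa_{s,\xi}$. We have
\[
\frac2\pi\int_0^\infty(1\pm\cos s)\,\kappa_{s,\xi}\,ds=1\pm e^{-d_\xi},
\]
and the integrals converge in $C^\infty(\Theta)$. Hence $\mathcal K$ contains $1\pm e^{-d_\xi}$ and $1$, and $\mathcal K+\R$ contains the span of the $e^{-d_\xi}$. The closure of this span contains $e^{-\zeta\cdot\theta}$ for all $\zeta$ in $[0,\infty)^n$. Differentiating at $\zeta=0$, we see that it contains all polynomials. So $\mathcal K+\R$ is dense, which gives the first statement.

Let $\mathcal G$ be the closure of the second set. By Lemma \ref{lem:concat}, it is stable under addition. For $t>0$, Lemma \ref{lem:weak} gives $\lfloor t/\delta_m\rfloor(\log\gamma_{g_m}-c_m)\to t\kappa_{s,\xi}$. Thus $\mathcal G$ contains $\mathcal K+\R$.
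\end{proof}

\section{The attainable fitness functions}\label{sec:control}

Let $\mathcal F$ be the space of functions $V(\theta,\mu)$ for which all the $\|V\|_j$ are finite, with the topology that they define. We identify two functions which differ by a function of $\mu$ alone, since they have the same selection map. If the representative is chosen to vanish at a fixed strategy, then $\|V_i\|_{C^j(M_N)}\le\|V\|_j$, as one sees by adding an absent species with that strategy. We define
\[
(V'\diamond V)(\theta,\mu)=V(\theta,\mu)+V'(\theta,S_V\mu),\qquad\text{so that}\quad S_{V'\diamond V}=S_{V'}\circ S_V .
\]
This product is associative. It is continuous on $\mathcal F\times\mathcal F$ by the chain rule, since componentwise multiplication $\ell^1\times\ell^\infty\to\ell^1$ has norm one for every $N$. We regard $C^\infty(\Theta)$ as a subspace of $\mathcal F$.

\subsection{The effect of one pulse}
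Let $g$ be a pulse and $0<\eta\le\eps/2$. Solve \eqref{eq:coord} with
\[
a=\eta+g,\qquad p(0)=p,\qquad\sigma(0)=\eta,\qquad w(0)=0 .
\]
By Lemma \ref{lem:absorb} and holomorphy, Lemma \ref{lem:rest} applies from time $t_g$ on, for all $(p,\bt)$ in a complex neighborhood of $M_N$. By consistency,
\[
W_{g,\eta}(\theta_i,\mu):=\lim_{t\to\infty}E_i(t)
\]
defines an element of $\mathcal F$, and the solution converges to $(S_{W_{g,\eta}}p,\eta,0)$.

\begin{lemma}\label{lem:expansion}
As $\eta\to0$, one has in $\mathcal F$
\[
W_{g,\eta}(\theta,\mu)=\log\gamma_g(\theta)-\eta\,\mu\big(B_g(\theta,\cdot)\big)+o(\eta).
\]
\end{lemma}

\begin{proof}
Fix a complex neighborhood of $M_N$ on which $\sum_i|p_i|<3/2$ and the real parts of $\gamma_g(\theta_i)$ and of $\mu(\gamma_g)$ are bounded below by a positive constant. All estimates below are uniform on it.

Write $u_i=\eta p_i\psi_i$, where
\[
\partial_t\psi_i=L_{\theta_i}\psi_i+g\psi_i+\eta\Big(1-\sum_jp_j\psi_j\Big)\psi_i,\qquad\psi_i(0)=1 .
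\]
Fix a large $\ell>t_g$. Then $\psi_i=v_{\theta_i}+O_\ell(\eta)$ on $[0,\ell]$. Multiplying the equation by $v_{\theta_i}^*$ and integrating, we get
\[
\av{\psi_i(\ell)}=\gamma_g(\theta_i)\Big[1+\eta\int_0^\ell\Big\langle\Big(1-\sum_jp_jv_{\theta_j}\Big)(1+r_{\theta_i})\Big\rangle dt+O_\ell(\eta^2)\Big].
\]
By \eqref{eq:growth} and $\av{r_{\theta_i}}=0$, we have, up to a term independent of $i$,
\[
E_i(\ell)=\log\gamma_g(\theta_i)-\eta\sum_jp_j\int_0^\ell\av{r_{\theta_i}v_{\theta_j}}\,dt+O_\ell(\eta^2).
\]
The last integral is $B_g(\theta_i,\theta_j)+O(e^{-2\beta\ell})$. At time $\ell$,
\[
\sigma=\eta\big(\mu(\gamma_g)+O_\ell(\eta)\big),\qquad\|w\|\le Ce^{-2\beta\ell}+O_\ell(\eta),
\]
and $p_i(\ell)=p_i(\gamma_g(\theta_i)/\mu(\gamma_g)+O_\ell(\eta))$. If the neighborhood was chosen small enough, independently of $\ell$, then $\sum_i|p_i(\ell)|<2$ for small $\eta$. So Lemma \ref{lem:rest} applies from time $\ell$ on, with $\sigma_*\le C\eta$, and
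\[
|E_i(\infty)-E_i(\ell)|\le C\eta\big(e^{-2\beta\ell}+O_\ell(\eta)\big)^2 .
\]
The error in the statement is therefore at most $C\eta e^{-2\beta\ell}+O_\ell(\eta^2)$, with $C$ independent of $\ell$. We divide by $\eta$, let $\eta\to0$, and then let $\ell\to\infty$.
\end{proof}

\subsection{Successions of pulses}
Let $\mathcal R$ be the closure in $\mathcal F$ of the set of finite products of functions $W_{g,\eta}$. It is stable under $\diamond$. For $f$ in $\mathcal F$, put
\[
\Exp(\tau f)(\theta,\mu)=\int_0^\tau f(\theta,\mu_{\tau'})\,d\tau',
\]
where $\mu_{\tau'}$ solves the autonomous replicator equation with fitness $f$, starting from $\mu$. Let $\mathcal C$ be the set of all $f$ such that $\Exp(\tau f)\in\mathcal R$ for every $\tau\ge0$.

\begin{lemma}\label{lem:cone}
If $\mathcal R$ contains a family of the form $\eta f+o(\eta)$, $\eta\to0^+$, then $f\in\mathcal C$. Moreover, $\mathcal C$ is a closed convex cone.
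\end{lemma}

\begin{proof}
The components $y_i$ of $\Exp(\tau f)$ solve the ordinary differential equation
\begin{equation}\label{eq:ode}
\frac{dy_i}{d\tau}=f_i\Big(\Big(\frac{p_le^{y_l}}{\sum_jp_je^{y_j}}\Big)_l,\ \bt\Big),\qquad y(0)=0,
\end{equation}
with parameters $(p,\bt)$. Give $\R^N$ the maximum norm. The right-hand side is bounded, and each of its derivatives is bounded for bounded $y$, independently of $N$. Gronwall's lemma, applied to \eqref{eq:ode} and its variational equations, shows that $\Exp(\tau f)$ belongs to $\mathcal F$, depends continuously on $f$, and equals $\tau f+o(\tau)$.

Let $f_\eta\to f$. The successive $\diamond$-powers of $\eta f_\eta$ are exactly the iterates of Euler's scheme with step $\eta$ for \eqref{eq:ode}, with $f_\eta$ in place of $f$. Their derivatives in $(p,\bt)$ follow Euler's scheme for the variational equations. The usual error estimate shows that the power of order $\lfloor\tau/\eta\rfloor$ differs from $\Exp(\tau f)$ by $O(\eta+\|f_\eta-f\|_j)$ in $\|\cdot\|_j$. This proves the first statement.

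It is now clear that $\mathcal C$ is a closed cone. It is convex because $\Exp(\eta f')\diamond\Exp(\eta f)=\eta(f+f')+o(\eta)$.
\end{proof}

\begin{proposition}\label{prop:control}
Every function $W$ given by \eqref{eq:f}--\eqref{eq:W} belongs to $\mathcal R$.
\end{proposition}

\begin{proof}
The set $\mathcal L=\mathcal C\cap(-\mathcal C)$ is a closed linear subspace of $\mathcal F$. Below, $G$, $H$ and $Q$ denote functions in $C^\infty(\Theta)$.

\smallskip
\noindent\emph{Step 1: no dependence on $\mu$.} By Lemma \ref{lem:expansion}, $\log\gamma_g\in\mathcal R$ for every pulse. By Lemma \ref{lem:dense}, $C^\infty(\Theta)\subset\mathcal R$. As $\Exp(\tau H)=\tau H$, we also have $C^\infty(\Theta)\subset\mathcal L$.

\smallskip
\noindent\emph{Step 2: linear dependence.} Let $\mathcal B$ be the set of kernels $B$ in $C^\infty(\Theta^2)$ such that $-\mu(B(\theta,\cdot))$ belongs to $\mathcal C$. It is a closed convex cone. By Step 1, $\mathcal R$ contains
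\[
(-\log\gamma_g)\diamond W_{g,\eta}=-\eta\,\mu\big(B_g(\theta,\cdot)\big)+o(\eta).
\]
Hence $B_g\in\mathcal B$ for every pulse, by Lemma \ref{lem:cone}.

Let $g_1$ and $g_2$ be pulses, and let $c$ be a pulse independent of $x$. Place $g_1$, $c$ and $g_2$ one after the other. Applying Lemma \ref{lem:concat} twice, we find
\[
B_{g_1}(\theta,\theta')+e^{\int c}\,B_{g_2}(\theta,\theta')\gamma_{g_1}(\theta')\in\mathcal B .
\]
The integral of $c$ can be arbitrarily large, so $B_{g_2}(\theta,\theta')\gamma_{g_1}(\theta')\in\mathcal B$. We now apply Lemma \ref{lem:weak} to $g_2$ and Lemma \ref{lem:dense} to $g_1$. This gives $\kappa(\theta)\kappa(\theta')e^{H(\theta')}\in\mathcal B$ for every $\kappa=\kappa_{s,\xi}$ and every $H$.

As $\kappa>0$, we have shown that $-\kappa(\theta)\mu(G)\in\mathcal C$ for every positive $G$. Adding a multiple of $\kappa$, which lies in $\mathcal L$, changes $G$ by a constant. So the same holds for every $G$, and $\kappa(\theta)\mu(G)\in\mathcal L$. By Lemma \ref{lem:dense},
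\[
Q(\theta)\,\mu(G)\in\mathcal L\qquad\text{for all }Q\text{ and }G .
\]

\smallskip
\noindent\emph{Step 3: nonlinear dependence.} Put $f^H(\theta,\mu)=f(\theta,S_H\mu)$. The map $S_H$ sends the replicator orbits of $f^H$ to those of $f$, and so
\[
\Exp(\tau f^H)=(-H)\diamond\Exp(\tau f)\diamond H .
\]
By Step 1, $f\in\mathcal L$ implies $f^H\in\mathcal L$. Take $f=Q(\theta)\mu(e^{-H})$ and $H=\log(1+\zeta G)$, with $\zeta$ real and small. Then
\[
f^H=\frac{Q(\theta)}{1+\zeta\mu(G)}\in\mathcal L .
\]
Differentiating at $\zeta=0$ shows that $Q(\theta)\mu(G)^j\in\mathcal L$ for all $j$. By polarization, $\mathcal L$ contains every polynomial in $\theta,\mu(G_1),\dots,\mu(G_J)$. Polynomials are dense in $C^\infty$ on a box, so $\mathcal L$ contains the function $f(\tau,\cdot,\cdot)$ of \eqref{eq:f} for every $\tau$.

\smallskip
\noindent\emph{Step 4: dependence on time.} Replace $f(\tau,\cdot,\cdot)$ by $f(\lfloor m\tau\rfloor/m,\cdot,\cdot)$. The corresponding function \eqref{eq:W} is a product of $m$ elements of $\mathcal R$. As $m\to\infty$, it tends to $W$ in $\mathcal F$, by Gronwall's lemma for the time-dependent version of \eqref{eq:ode}.
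\end{proof}

\section{Full dynamics of the $N$-species model}\label{sec:full}

\subsection{The invariant simplex}
We first need uniform bounds on the inverses of selection maps.

\begin{lemma}\label{lem:inverse}
Let $W$ be given by \eqref{eq:f}--\eqref{eq:W} and let $j\ge1$. There are $\delta,C>0$ such that, if $\|V-W\|_j\le\delta$, then $S_V$ is invertible and $S_V^{-1}=S_{V^-}$ with $\|V^-\|_j\le C$.
\end{lemma}

\begin{proof}
Solving \eqref{eq:rep} backwards gives $W^-$ in $\mathcal F$ such that $S_{W^-}=S_W^{-1}$ and $W^-\diamond W=0$. Thus $\tilde V=W^-\diamond V$ satisfies $\|\tilde V\|_j\le C\delta$. The equation $S_{\tilde V}p=p'$ is equivalent to
\[
p_i=\frac{p_i'e^{-\tilde V_i(p,\bt)}}{\sum_lp_l'e^{-\tilde V_l(p,\bt)}} .
\]
For small $\delta$, the right-hand side is a $\frac12$-contraction of $\Delta_N$ in the $\ell^1$ norm. Iterating from $p'$ shows that the measure associated with the fixed point depends only on the measure associated with $p'$. Implicit differentiation bounds the fixed point in $C^j$, as a function of $(p',\bt)$. The same conclusions follow for the inverse of $S_V=S_W\circ S_{\tilde V}$, and we take $V^-(\theta,\mu)=-V(\theta,S_V^{-1}\mu)$.
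\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Choose $\delta<\eps$ so that Lemma \ref{lem:inverse} holds for $j=k$ and $j=k+1$. By Proposition \ref{prop:control}, there is a product
\[
W'=W_{g_b,\eta_b}\diamond\dots\diamond W_{g_1,\eta_1}\qquad\text{with}\quad\|W'-W\|_{k+1}<\delta/2 .
\]

\smallskip
\noindent\emph{Step 1: the environment.} Put $\eta_0=\eta_b$. A \emph{rest} at level $\eta$ is a time interval of length $\ell$ on which $a\equiv\eta$. One period of $a$ begins with a rest at level $\eta_0$. For $l=1,\dots,b$, it continues with
\begin{enumerate}[(a)]
\item a smooth monotone transition from $\eta_{l-1}$ to $\eta_l$, independent of $x$;
\item a rest at level $\eta_l$;
\item a translate of $\eta_l+g_l$, lasting a time $t_{g_l}$;
\item a rest at level $\eta_l$.
\end{enumerate}
The transitions do not depend on $\ell$, and are slow enough that $\|a\|_{C^k}<\eps$. The period is $(2b+1)\ell$ plus a constant, so it takes all large values. Also, $a\ge\underline a:=\min_l\eta_l$.

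Write $z=(\sigma,w)$. Let $\mathcal Z$ be the convex set of real $z$ such that $\underline a/3\le\sigma\le\rho$ and $\|w\|\le\rho$. It contains $z_0=(\eta_0,0)$ in its interior. Starting from $(p,z)$, let $(p^+,z^+)$ be the state at time $T$, and $E_i^+=E_i(T)$. We claim that, as $\ell\to\infty$,
\begin{equation}\label{eq:limit}
z^+\to z_0,\qquad E_i^+\to E_i^\infty,\qquad\text{with}\quad E_i^\infty(p,\bt,z_0)=W'(\theta_i,\mu).
\end{equation}
Here $E_i^\infty$ is bounded and holomorphic, and the convergence is uniform, on a complex neighborhood of $M_N\times\mathcal Z$, independently of $N$.

Indeed, by Lemma \ref{lem:rest}, the state after the first rest converges uniformly to $(\tilde p,\eta_0,0)$, and the $E_i$ converge too. The limits are bounded and holomorphic, and they are real for real data. If $w=0$, then $\tilde p=p$ and $E_i=0$. Next, consider a state $(\tilde p,\eta_{l-1},0)$. Stages (a) and (b) leave $\tilde p$ and the $E_i$ unchanged, and lead in the limit to $(\tilde p,\eta_l,0)$. Stages (c) and (d) add the components of $W_{g_l,\eta_l}$ to the $E_i$, and lead to $(S_{W_{g_l,\eta_l}}\tilde p,\eta_l,0)$. Near these states, (a) and (c) are fixed bounded holomorphic maps. By Lemma \ref{lem:absorb}, their values lie in the domain of Lemma \ref{lem:rest}, on which the maps (b) and (d) converge uniformly. The number of stages is fixed, so \eqref{eq:limit} follows by composition. By Cauchy's inequalities, it holds with all derivatives on $M_N\times\mathcal Z$.

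\smallskip
\noindent\emph{Step 2: an invariant graph.} We use Hadamard's graph transform; see \cite{HPS}. Let $\mathcal H$ be the set of families of $C^{k+1}$ maps $\Gamma:M_N\to\mathcal Z$, one for each $N$, of the form
\[
\Gamma(p,\bt)=\big(\sigma(\mu),w(\theta_1,\mu),\dots,w(\theta_N,\mu)\big),\qquad\text{with}\quad\sup_N\|\Gamma-z_0\|_{C^{k+1}}\le\delta' .
\]
By consistency, $E_i^+(p,\bt,\Gamma(p,\bt))=V_\Gamma(\theta_i,\mu)$ for some function $V_\Gamma$. By \eqref{eq:limit}, we can fix $\delta'>0$ so that $\|V_\Gamma-W\|_{k+1}\le\delta$ for all $\Gamma$ in $\mathcal H$ and all large $\ell$.

We now omit $\bt$ from the notation. By Lemma \ref{lem:inverse}, the image of the graph of $\Gamma$ after one period is the graph of
\[
\mathcal T\Gamma=z^+\big(\cdot,\Gamma(\cdot)\big)\circ S_{V_\Gamma}^{-1}.
\]
The inverses $S_{V_\Gamma}^{-1}$ are bounded in $C^{k+1}$, and $z^+-z_0$ tends to $0$ in $C^{k+1}$. Together with consistency, this gives $\mathcal T\mathcal H\subset\mathcal H$ for large $\ell$.

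Let $(p,z)\in\Delta_N\times\mathcal Z$, and let $(\hat p,\hat z)$ be the image of $(p,\Gamma(p))$, so that $\hat z=\mathcal T\Gamma(\hat p)$. By \eqref{eq:limit},
\begin{equation}\label{eq:contract}
|z^+-\mathcal T\Gamma(p^+)|\le|z^+-\hat z|+\operatorname{Lip}(\mathcal T\Gamma)\,|\hat p-p^+|\le\varkappa\,|z-\Gamma(p)|,
\end{equation}
where $\varkappa\to0$ as $\ell\to\infty$, uniformly in $\Gamma$ and $N$. Taking $(p,z)$ on a second graph shows that $\mathcal T$ is a contraction for the uniform norm.

The iterates of the constant graph $z_0$ therefore converge uniformly. They are bounded in $C^{k+1}$, so they converge in $C^k(M_N)$ for each $N$, by interpolation. From now on, $\Gamma$ denotes their limit, and $W_a:=V_\Gamma$. Then $\|W_a-W\|_k\le\delta<\eps$, the map $S:=S_{W_a}$ is a $C^k$ diffeomorphism by Lemma \ref{lem:inverse}, and \eqref{eq:contract} gives
\begin{equation}\label{eq:attract}
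|z^+-\Gamma(p^+)|\le\varkappa\,|z-\Gamma(p)| .
\end{equation}
In particular, the graph of $\Gamma$ is invariant. Statement (i) follows, with
\[
U_i(p)=\sigma(\mu)\,p_i\,\big(1+w(\theta_i,\mu)\big).
\]

\smallskip
\noindent\emph{Step 3: convergence.} Let $(p^m,z^m)$ be the state of a solution at time $mT$. By Lemma \ref{lem:absorb}, there is $m_0$, depending on the solution, such that $z^m\in\mathcal Z$ for $m\ge m_0$. Put $e_0=|z^{m_0}-\Gamma(p^{m_0})|$. By \eqref{eq:attract}, $|z^m-\Gamma(p^m)|\le\varkappa^{m-m_0}e_0$.

Let $I$ be the set of species present. On the open face $\{p:\ p_i>0\iff i\in I\}$, the distance
\[
\mathrm d(p,p')=\max_{i\in I}|\log(p_i/p_i')|
\]
is complete, and $\sum_i|p_i-p_i'|\le2\,\mathrm d(p,p')$. By Lemma \ref{lem:inverse}, $S^{-1}$ has a Lipschitz constant $C_2\ge1$ for $\mathrm d$, independent of $\ell$. Since the $E_i^+$ are Lipschitz in $z$,
\[
\mathrm d(p^{m+1},Sp^m)\le C\varkappa^{m-m_0}e_0 .
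\]
Take $\ell$ so large that $C_2\varkappa\le1/2$. Then $(S^{-m}p^m)$ is a Cauchy sequence. Its limit $p$ lies in the same open face, and
\begin{equation}\label{eq:shadow}
\mathrm d(p^m,S^mp)\le\sum_{j\ge m}C_2^{\,j+1-m}\,C\varkappa^{j-m_0}e_0\le2CC_2\,\varkappa^{m-m_0}e_0\qquad\text{for }m\ge m_0 .
\end{equation}
This proves (ii).

For (iii), let the initial datum be close to $U(A)$ in $C(\overline\Omega)^N$. Then $u(T)$ is close to $U(A)$ in $X^N$. As $A$ lies in the interior of $\Delta_N$, the point $p^1$ is close to $A$ and $z^1$ is close to $\Gamma(p^1)$. For large $\ell$, \eqref{eq:limit} shows that $\Gamma$ and $z^+$ take their values in a fixed ball around $z_0$ contained in the interior of $\mathcal Z$. So we can take $m_0=1$, with $e_0$ small. By \eqref{eq:attract} and \eqref{eq:shadow}, the orbit stays close to, and is asymptotic to, the image under $U$ of an orbit of $S$ which starts near $A$. This proves (iii).
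\end{proof}

\subsection{Proofs of Theorem \ref{thm:fitness} and of the corollaries}

\begin{proof}[Proof of Theorem {\rm\ref{thm:fitness}}]
In an environment given by Theorem \ref{thm:main}, take $\bt=(\theta,\theta')$ and $p=(1,0)$. The solution of \eqref{eq:coord} starting from $(p,\Gamma(p))$ is $T$-periodic. Hence $u_1=N_\theta$, and $\int_0^T(\av a-\sigma+\lambda_1)\,dt=0$. By \eqref{eq:growth}, $v_2$ is a positive solution of the linearized equation, and it is multiplied by $e^{E_2(T)-E_1(T)}$ in one period. Therefore
\begin{equation}\label{eq:Lambda}
T\Lambda_a(\theta,\theta')=W_a(\theta,\delta_\theta)-W_a(\theta',\delta_\theta).
\end{equation}
Let $\Pi$ be a polynomial close to $\Lambda$ in $C^k(\Theta^2)$. The function $f(\theta',\mu)=-\mu(\Pi(\cdot,\theta'))$ has the form \eqref{eq:f}, and $W(\theta',\delta_\theta)=-\Pi(\theta,\theta')$. By \eqref{eq:Lambda}, $T\Lambda_a$ can be made arbitrarily $C^k$-close to $\Pi(\theta,\theta')-\Pi(\theta,\theta)$. This function is close to $\Lambda$, because $\Lambda$ vanishes on the diagonal.

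Now let $\Omega$ be an interval with one end at $0$. As $a$ is independent of $x$ near the ends, it extends smoothly to $x\in\R$ by repeated reflections. For an integer $K\ge1$, the environment $\tilde a(t,x)=K^2a(K^2t,Kx)$ on $\Omega$ has period $T/K^2$. Reflecting and rescaling $N_\theta$ and the principal eigenfunction gives $\Lambda_{\tilde a}=K^2\Lambda_a$. So the product of the period and the invasion fitness is unchanged. Since every large $T$ is allowed, $T/K^2$ can be any positive number.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:winner}}]
For (i), apply Theorem \ref{thm:main} with $f=W=-|\theta-\theta^\circ|^2$, $k=2$ and $\eps<1/3$. Let $e=W_a-W$. Regarding $\theta$ as the strategy of an absent species, we see that $|\nabla_\theta e|<\eps$ and $|\nabla_\theta^2e|<\eps$. Moreover, moving each atom of $\mu$ by at most $r$ changes $\nabla_\theta e$ by at most $\eps r$.

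For $\vartheta$ in $\Theta'$, the function $W_a(\cdot,\delta_\vartheta)$ is strictly concave. Its maximizer over $\Theta'$ is continuous in $\vartheta$ and lies at distance less than $\eps$ from $\theta^\circ$. By Brouwer's theorem, some $\theta^*$ in $\Theta'$ maximizes $W_a(\cdot,\delta_{\theta^*})$. Thus $\nabla_\theta W_a(\theta^*,\delta_{\theta^*})\cdot(\theta-\theta^*)\le0$ on $\Theta'$. If $\theta\in\Theta'$, $r=|\theta-\theta^*|$, and $\mu$ is supported within distance $r$ of $\theta^*$, Taylor's formula gives
\begin{equation}\label{eq:far}
W_a(\theta,\mu)-W_a(\theta^*,\mu)\le\eps r^2-(1-\eps/2)r^2\le-r^2/2 .
\end{equation}

Consider an orbit of $S_{W_a}$ with $\theta_1=\theta^*$ and $p_1>0$. Among the species whose frequencies do not tend to $0$, let $j$ maximize $r=|\theta_j-\theta^*|$. If $r>0$, then \eqref{eq:far} and continuity show that $\log(p_j/p_1)$ eventually decreases by at least $r^2/4$ at each step. Then $p_j\to0$, a contradiction. So $r=0$, and we conclude by Theorem \ref{thm:main}(ii).

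For (ii), take $f=W=\theta^1$, the first coordinate of $\theta$. For small $\eps$, the derivative of $d\mapsto W_a((d,\dots,d),\mu)$ exceeds $1/2$ for every $\mu$. The ratio of the frequency of any slower species to that of the fastest one thus tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:dynamics}}]
As the strategies are distinct, we may prescribe the fitnesses $f_i(\tau,p)$ freely. We apply Theorem \ref{thm:main} with $k=1$ and $\eps$ small.

For (i), take $f_i=-p_i$ for $i\in I$ and $f_i=-2$ otherwise. Let $p^*$ be the barycenter of the face spanned by $I$. Put $\bar f=\sum_jp_jf_j$ and $s=\sum_{i\in I}p_i$. Then
\[
\sum_{i\in I}(f_i-\bar f)=-s+|I|\sum_{i\in I}p_i^2+2|I|(1-s)\ge(1-s)(2-s)\ge0,
\]
and the left-hand side vanishes only at $p^*$. The linearization of \eqref{eq:rep} at $p^*$ has the eigenvalue $-1/|I|$ along the face and $-2+1/|I|$ across it. Hence, in a suitable norm, $S_W$ and every $C^1$-close selection map contract a fixed neighborhood $O$ of $p^*$ into itself. The fixed point of $S_{W_a}$ in $O$ has support $I$, because the face is invariant.

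The function $\sum_{i\in I}\log((S_Wp)_i/p_i)$ extends continuously to $\Delta_N$, and it is positive except at $p^*$. So, for small $\eps$, the map $S_{W_a}$ increases $\sum_{i\in I}\log p_i$ by at least a fixed positive amount outside $O$. This sum is non-positive, so every orbit on which it is finite enters $O$. Theorem \ref{thm:main}(ii) gives the conclusion.

For (ii), take $f_2=0$ and $f_1=\prod_{l=1}^{2m+1}(p_1-c_l)$, with distinct $c_l$ in $(0,1)$. Both ends of $\Delta_2$ are hyperbolic sinks of $S_W$. There are exactly $2m+1$ other fixed points, all hyperbolic, and $m$ of them are sinks. The same is then true of $S_{W_a}$. By Theorem \ref{thm:main}(ii), every non-zero fixed point of $P$ lies in $U(\Delta_2)$. We conclude by Theorem \ref{thm:main}(iii) and \eqref{eq:Lambda}.

For (iii), take a smooth embedding of a closed disk into its interior which has a Plykin attractor \cite{Plykin,KH}. Replacing it by its square if necessary, we may assume that it preserves orientation. Take its product with the map $x\mapsto x/2$ on the closed unit ball of $\R^{N-3}$. This is an orientation-preserving embedding of a convex body into $\R^{N-1}$, so it is isotopic to the inclusion. By the isotopy extension theorem, it is the restriction of the time-one map of a compactly supported time-dependent vector field.

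Identify $\R^{N-1}$ with the interior of $\Delta_N$. This vector field then has the form \eqref{eq:rep}. Hyperbolic attractors persist under $C^1$-small perturbations, up to topological conjugacy \cite[Chapter 18]{KH}. Theorem \ref{thm:main}(i) and (iii) complete the proof.
\end{proof}

\section{Discussions}\label{sec:disc}

We considered competitors which differ only in their diffusion coefficients, and asked which outcomes a periodic environment can impose on them. Theorem \ref{thm:main} shows that every smooth dynamics of the frequencies which respects the absence of a species can be reproduced with arbitrary accuracy. The rules known for two species in static habitats, namely selection for slow or one-directional movement, absence of bistability and uniqueness of coexistence states, therefore have no counterpart which is valid in all periodic environments. A prediction about the evolution of dispersal has to use specific information on the way the resources vary.

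Our environments have small amplitude, and they are heterogeneous only in a small ball. On the other hand, the ratio $\max a/\min a$ may be large and the period is long. A long period cannot be avoided when $a\le\eps$: by Lemma \ref{lem:absorb}, $|\lambda_i|\le C\eps^2$ for large times, so a change of order one in the frequencies takes a time of order at least $\eps^{-2}$. Our proof gives no explicit upper bound on the period that is needed. It would be interesting to know whether Theorem \ref{thm:main} holds with a prescribed period and a large positive $a$, as Theorem \ref{thm:fitness} does on an interval. We have not treated models with mutations, nor special classes of environments such as the additive ones suggested in \cite{BLLS}.

\section{Appendix}

\subsection{Estimates for the semigroup}
Let $X^-$ be the dual of $W^{1,q'}(\Omega)$, where $1/q+1/q'=1$. The form $-\sum_\alpha\theta^\alpha\int_\Omega\partial_\alpha u\,\partial_\alpha v$ defines $L_\theta$ as a bounded operator from $X$ to $X^-$, which is linear in $\theta\in\C^n$. For $\theta$ in $\Theta$, it generates an analytic semigroup on $X^-$, with domain $X$; see \cite{Amann}. On the subspace of zero mean, its spectrum lies in $(-\infty,-3\beta]$, where $3\beta$ is $\underline D$ times the first positive Neumann eigenvalue of $-\Delta$.

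On this subspace, let $\lambda$ range over a closed sector $|\arg(\lambda+2\beta)|\le\vartheta$, with a suitable $\vartheta>\pi/2$. Then $(\lambda-L_\theta)^{-1}$ is uniformly bounded from $X^-$ to $X$, and its norm on $X$ is $O((1+|\lambda|)^{-1})$. The series
\[
(\lambda-L_{\theta'})^{-1}=\sum_{j\ge0}\big[(\lambda-L_\theta)^{-1}(L_{\theta'}-L_\theta)\big]^j(\lambda-L_\theta)^{-1}
\]
gives the same bounds, and holomorphic dependence, for complex $\theta'$ near $\theta$. The Dunford integral and the compactness of $\Theta$ yield \eqref{eq:sg}.

For real $\theta$, we also use the standard smoothing estimates, which are uniform on $\Theta$:
\begin{equation}\label{eq:smooth}
\|e^{L_\theta}u\|_\infty\le C\av{|u|},\qquad
\|e^{tL_\theta}w\|\le C(1+t^{-1/2})e^{-2\beta t}\|w\|_{L^q}\quad\text{if }\av w=0 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:absorb}}
Let $Z=\sum_ju_j$. We have $\sigma'=\av{Z(a-Z)}\le\eps\sigma-\sigma^2$, so $\sigma\le2\eps$ for large $t$. By comparison and \eqref{eq:smooth}, $u_i(t+1)\le C\av{u_i(t)}$. Summing over $i$ gives $Z\le C\eps$ for $t$ larger than some $t_0$. If $w(0)=0$ and $\sigma(0)\le\eps$, we can take $t_0=0$, because then $\sigma\le\eps$ for all $t$ and $u_i\le e^\eps u_i(0)$ on $[0,1]$.

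For $t\ge t_0$, we thus have $\sigma'\ge-C\eps\sigma$ and $\|h\|_\infty\le C\eps$. Also $|\lambda_i|=|\av{h(1+w_i)}|\le\|h\|_\infty$, since $1+w_i$ is non-negative with mean one. Duhamel's formula and \eqref{eq:smooth} give
\[
\begin{aligned}
\|w_i(t)\|\le{}&C_0e^{-2\beta(t-t_0)}\|w_i(t_0)\|\\
&+C\eps\int_{t_0}^t\big(1+(t-t')^{-1/2}\big)e^{-2\beta(t-t')}\big(1+\|w_i(t')\|\big)\,dt' .
\end{aligned}
\]
The kernel is integrable. For small $\eps$, it follows first that $w_i$ is bounded, and then that $\limsup_{t\to\infty}\|w_i(t)\|\le C\eps$. If $t_0=0$ and $w(0)=0$, this bound holds for all $t$.

Finally, once $\|w_i\|_\infty\le1$ for all $i$, we have $Z\le2\sigma$ and $\sigma'\ge\underline a\sigma-2\sigma^2$. Hence $\liminf_{t\to\infty}\sigma\ge\underline a/2$.\qed

\subsection{Proof of Lemma \ref{lem:rest}}
Put $\bar w=\sum_jp_jw_j$ and $\zeta=1/\sigma$. Then $h=-\sigma\bar w$ and $\bar\lambda=-\sigma\av{\bar w^2}$, so that
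\begin{equation}\label{eq:zeta}
\zeta'=1-\eta\zeta+\av{\bar w^2}.
\end{equation}
Consider the maximal time interval on which $\sum_i|p_i|\le3$ and $\|w\|\le3C_0\rho$. For small $\rho$, we have $|\av{\bar w^2}|\le1/2$ there. Hence $\re\zeta'\ge1/2-\eta\re\zeta$, which gives $\re\zeta\ge1/\sigma_*$ and $|\sigma|\le\sigma_*\le2\rho$.

The nonlinear term in the equation for $w_i$ has zero mean, and its norm is now at most $C\rho\|w\|$. By \eqref{eq:sg} and Gronwall's lemma, $\|w(t)\|\le C_0e^{-\beta t}\|w(0)\|$ for small $\rho$. The bound on $\lambda_i=-\sigma\av{\bar ww_i}$ follows. It implies $|p_i(t)|\le e^{C\rho^3}|p_i(0)|$.

For small $\rho$, both inequalities defining the interval therefore hold with a fixed margin, and the interval is $[0,\infty)$. Holomorphy follows as in Section \ref{sec:coord}. Since $\av{\bar w^2}$ decays exponentially, \eqref{eq:zeta} gives $\zeta\to1/\eta$, uniformly for bounded $\zeta(0)$.\qed

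\end{document}
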